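\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\lp}{\ell_A^p}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[Zero sets under generic changes of variable]{The zero sets of $\ell_A^p$ under generic changes of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
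Let $W$ be an arbitrary sequence in the unit disk. We determine, apart from
the critical exponent itself, for which $p$ a generic image of $W$ is a zero
set for the space $\ell_A^p$ of analytic functions with $p$-summable Taylor
coefficients. For $2<p\le4$, almost every M\"obius image of $W$ is an exact
zero set if the Korenblum--Seip density of $W$ is less than $1/2-1/p$, and no
image is a zero set if the density is greater. For $4/3\le p<2$, the density
is replaced by a covering condition of Carleson type. The same criteria hold
for all $1\le p\le\infty$ when M\"obius maps are replaced by a Gaussian random
diffeomorphism that is conformal at the boundary. Thus the generic zero sets
of the scale $\ell_A^p$ are those of the Dirichlet--Hardy--Bergman scale. The
change of variable cannot be omitted: we exhibit a uniqueness set for
$\ell_A^\infty$ almost all of whose M\"obius images are exact zero sets for
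every $p>2$. The proofs use Fourier restriction estimates and a multiplicative
$\bar\partial$-correction. We give applications to exactness, to orbits of
Fuchsian groups, and to shift-invariant subspaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Arithmetic and geometry of zero sets}
For $1\le p\le\infty$, let $\lp$ consist of the functions
$f(z)=\sum_{n\ge0}\widehat f(n)z^n$ on the unit disk $\D$ whose coefficient
sequence lies in $\ell^p$. The exponent conjugate to $p$ is denoted by $q$,
and $\T=\partial\D$. Throughout, $W$ is a sequence in $\D$ with no
accumulation point in $\D$, and repetitions stand for multiplicities. In the
terminology of~\cite{ACP}, $W$ is a \emph{zero set} for a space if some
nonzero member vanishes on $W$, and an \emph{exact zero set} if $W$ is the
whole zero sequence $Z(f)$ of some member $f$. A sequence that is not a zero
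set is a \emph{uniqueness set}.

For $p=2$ the zero sets are the Blaschke sequences. For other exponents, the
known necessary and sufficient conditions are extremal problems: the
criterion of Cheng, Mashreghi, and Ross~\cite{CMR}, and its dual form due to
Abakumov, Chalendar, and Poltoratski~\cite{ACP}. The Blaschke condition is
not necessary for $p>2$ and not sufficient for $p<2$; see~\cite{ACP} for the
history. The latter paper solves the problem for a family of unions of
regular polygons, and constructs a zero set for all $p>1$ that is exact for
no $p<2$. These results depend on the arithmetic of roots of unity.

The situation is better in the Hilbert spaces
\[
 \cD_\alpha=\Big\{f:\ \sum_{n\ge0}(n+1)^\alpha|\widehat f(n)|^2<\infty\Big\},
\]
which include the Dirichlet, Hardy, and Bergman spaces ($\alpha=1,0,-1$). For
$\alpha<0$, the work of Korenblum~\cite{Ko} and Seip~\cite{Se} describes the
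zero sets by a density, leaving only the critical value undecided. For
$\alpha>0$ there are the classical conditions of Carleson~\cite{Car} and of
Shapiro and Shields~\cite{SS}; see~\cite{BEK} for a recent criterion in terms
of extremal functions.

We show that arithmetic is the only thing separating the two theories, and
that a generic change of variable removes it. The position of $W$ in the
Hilbert scale is recorded by the number
\[
 d(W)=\inf\{d>0:\ W\text{ is a zero set for }\cD_{1-d}\}\in[0,\infty],
\]
for which Theorem~\ref{main:geometry} gives a geometric formula.

\subsection{M\"obius images}
Write $\phi_a(z)=(z-a)/(1-\bar az)$. Passing from $W$ to $\phi_a(W)$ amounts
to choosing a new origin in the hyperbolic plane.

\begin{maintheorem}[Almost every origin]\label{main:mobius}
Let $W$ be any sequence. For almost every $a\in\D$ and every
$4/3\le p\le4$:
\begin{enumerate}
\item if $d(W)<2/q$, then $\phi_a(W)$ is an exact zero set for $\lp$;
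\item if $d(W)>2/q$, then $\phi_a(W)$ is a uniqueness set for $\lp$.
\end{enumerate}
\end{maintheorem}

No separation or regularity of $W$ is assumed. The exceptional origins can
behave very differently from the others. Corollary~\ref{cor:polygons} gives a
uniqueness set for $\ell_A^\infty$ almost all of whose images are exact zero
sets for every $p>2$. It also gives an exact zero set for every $p>1$ almost
all of whose images are uniqueness sets for every $p<2$.

\subsection{The full range of exponents}
Let $\cG$ be the group of orientation-preserving $C^1$-diffeomorphisms $H$ of
$\overline\D$ whose derivative is H\"older continuous of every order less
than one, and which satisfy $\bar\partial H=0$ on $\T$. It contains the
M\"obius group.

\begin{maintheorem}[All exponents]\label{main:all}
There is a random element $H$ of $\cG$, as close to the identity in $C^1$ as
we wish, with the following property. For any sequence $W$, almost surely,
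for every $1\le p\le\infty$:
\begin{enumerate}
\item if $d(W)<2/q$, then $H(W)$ is an exact zero set for $\lp$;
\item if $d(W)>2/q$, then $H(W)$ is a uniqueness set for $\lp$.
\end{enumerate}
Moreover, every $H\in\cG$ satisfies $d(H(W))=d(W)$, assertion~\textup{(1)}
for $p\le2$, and assertion~\textup{(2)} for $p\ge2$.
\end{maintheorem}

\subsection{Geometric form of the criterion}
Lengths on $\T$ are normalized by $|\T|=1$. For a finite set $E\subset\T$,
let $\kappa(E)=\sum_I|I|\log(e/|I|)$, summed over the complementary arcs. Let
$\Gamma(E)$ be the union, over $\zeta\in E$, of the convex hulls of
$\{\zeta\}\cup\{|z|\le1/\sqrt2\}$. The \emph{Korenblum--Seip density} is
\[
 D^+(W)=\limsup_{\kappa(E)\to\infty}\frac1{\kappa(E)}
          \sum_{w\in W\cap\Gamma(E)}\frac{1-|w|^2}{2}.
\]
It vanishes on Blaschke sequences, for which we need a finer notion. For an
arc $I$, let $Q(I)=\{r\zeta:\zeta\in I,\ 0<1-r\le|I|\}$. Consider families
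$\cU_0=\{\T\},\cU_1,\cU_2,\ldots$, each consisting of disjoint arcs, such that
\begin{itemize}
\item every arc of $\cU_{j+1}$ lies in an arc of $\cU_j$;
\item the boxes $Q(I)$, $I\in\cU_j$, cover all $w\in W$ with
$1-|w|\le2^{-j}$.
\end{itemize}
Let $U_j$ be the union of the arcs in $\cU_j$, and for $I\in\cU_j$ put
\[
 \lambda_j(I)=\sum_{w\in W\cap Q(I)}(1-|w|)+\sum_{k\ge j}|U_k\cap I|.
\]
This is a local Blaschke sum plus a local Beurling--Carleson entropy. For
$0<d<1$, we say that $W$ satisfies $(C_d)$ if the families can be chosen so
that, for some $C_0\ge2$,
\begin{equation}\tag{$C_d$}
 \sum_{I\in\cU_j}|I|^{d-1}\lambda_j(I)\le C_0^{\,j+1}\qquad(j\ge0).
\end{equation}

\begin{maintheorem}[A formula for $d(W)$]\label{main:geometry}
If $W$ satisfies $(C_d)$ for some $d<1$, then $d(W)$ is the infimum of such
$d$. Otherwise $d(W)=1+2D^+(W)$.
\end{maintheorem}

The second half of this formula is the theorem of Korenblum and Seip. The
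three theorems together identify the best possible conditions that are
invariant under changes of variable.

\begin{corollary}\label{cor:iff}
\begin{enumerate}
\item Let $2\le p<\infty$. Then $D^+(W)\le1/2-1/p$ if and only if, for some
$H\in\cG$, the sequence $H(W)$ is a zero set for all $\ell_A^{p_1}$, $p_1>p$.
If $p<4$, one can take $H$ to be a M\"obius map.
\item Let $1\le p<2$. Then $W$ satisfies $(C_d)$ for all $2/q<d<1$ if and
only if, for every $H\in\cG$, the sequence $H(W)$ is a zero set for all
$\ell_A^{p_1}$, $p_1>p$. If $p\ge4/3$, it suffices to test M\"obius maps.
\end{enumerate}
\end{corollary}

The numbers $2/q$ and $1/2-1/p$ already occur in~\cite{ACP}, in a uniqueness
theorem for sequences with independent arguments and in a bound for Jensen
sums. Here they turn out to be the thresholds for arbitrary sequences. As in
the Korenblum--Seip theorem, the case of equality $d(W)=2/q$ is not decided.
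We do not know whether Theorem~\ref{main:mobius} holds outside
$4/3\le p\le4$.

\subsection{Methods and organization}
H\"older's inequality compares $\lp$ with the spaces $\cD_\alpha$, and it is
nearly sharp for functions whose coefficients are evenly spread over each
dyadic block. We show that a generic change of variable spreads coefficients
in this way. For $p>2$ this is applied to a function with the prescribed
zeros. For $p<2$ it is applied to test measures, and a convexity argument
then extracts a single function of positive smoothness that vanishes on $W$.

Section~\ref{sec:prelim} collects preliminaries.
Section~\ref{sec:transport} transports zeros by a map in $\cG$, through a
quantitative form of the Bers--Vekua similarity principle~\cite{Ve}.
Section~\ref{sec:fourier} contains the Fourier estimates. The one for
M\"obius maps is an analogue of Zygmund's $L^4$ restriction
theorem~\cite{Zy} and of its version for fractal measures on the parabola,
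discussed in~\cite{Or}. The use of random maps to produce Fourier decay
follows Kahane~\cite{Ka} and, for diffeomorphisms, Ekstr\"om~\cite{Ek}.
Section~\ref{sec:existence} treats $p>2$, and
Sections~\ref{sec:covering}--\ref{sec:uniqueness} treat $p<2$ and complete
the proofs. Section~\ref{sec:applications} contains the applications.

\section{Analytic preliminaries}\label{sec:prelim}
We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the exponents
and on the functions and maps that have been fixed, and $a\asymp b$ if
$a\lesssim b\lesssim a$. Area measure is $dA$, $D(c,\rho)$ is an open disk,
and $P_r$ is the Poisson kernel. We identify $\T$ with $[0,2\pi)$.

\subsection{Comparison of the scales}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
 \cD_{1-d}\subset\lp\quad(p\le2,\ d<2/q),\qquad
 \lp\subset\cD_{1-d}\quad(p\ge2,\ d>2/q).
\end{equation}
For $d>0$, a function $f$ belongs to $\cD_{1-d}$ exactly when
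$\int_\D|f'|^2(1-|z|)^d\,dA<\infty$. For $\gamma>0$, let $A^{-\gamma}$ be the
space of analytic functions with $|f(z)|\lesssim(1-|z|)^{-\gamma}$. We use
the following theorem of Korenblum and Seip~\cite{Ko,Se}; see
also~\cite[Chapter~4]{HKZ}.

\begin{theorem}\label{thm:KS}
Let $\gamma>0$. If $D^+(W)<\gamma$, then $W$ is an exact zero set for
$A^{-\gamma}$. If $W$ is a zero set for the weighted Bergman space
$\cD_{-2\gamma}=A^2_{2\gamma-1}$, then $D^+(W)\le\gamma$.
\end{theorem}

Since $A^{-\gamma}\subset\cD_\alpha$ for $\alpha<-2\gamma$, it follows that
\begin{equation}\label{eq:KS}
 \max(d(W),1)=1+2D^+(W).
\end{equation}

\subsection{Changes of variable near the boundary}
Every $H\in\cG$ is bi-Lipschitz. Since
$|1-\bar\zeta z|\asymp|z-\zeta|+1-|z|$, we have
\begin{equation}\label{eq:bilip}
 1-|H(z)|\asymp1-|z|,\qquad
 |1-\overline{H(\zeta)}H(z)|\asymp|1-\bar\zeta z|.
\end{equation}
Also $|\bar\partial H(z)|\lesssim(1-|z|)^{1-\eps}$ for each $\eps>0$. Write
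$H(e^{ix})=e^{ih(x)}$. For $r$ near one,
$H(re^{ix})=e^{ih(x)+\rho_r(x)}$, where $\rho_r$ is periodic and
\begin{equation}\label{eq:rho}
 |\rho_r|\lesssim1-r,\qquad \re\rho_r\le-c(1-r),\qquad
 |\rho_r'|\lesssim(1-r)^{1-\eps}.
\end{equation}
The last bound is the H\"older continuity of $\partial_x\log H(re^{ix})$ in
$r$.

\subsection{Frostman measures}
For $0<d\le1$, let $\cM_d$ be the set of complex measures $\nu$ on $\T$ with
$|\nu|(I)\le|I|^d$ for all arcs $I$. This set is convex and rotation
invariant, and it contains normalized length. We use Frostman's lemma
\cite[Theorem~8.8]{Ma} in the following form: if $a>0$ and a Borel set $E$
satisfies $|\nu|(E)\le a$ for all $\nu\in\cM_d$, then $E$ is covered by
dyadic arcs with $\sum|I|^d\lesssim a$.

Given $H\in\cG$ and $\nu\in\cM_d$, put
\[
 S_n(\nu)=\sup_{0\le t\le2\pi}\Big|\int_0^te^{-inh(x)}\,d\nu(x)\Big|.
\]
The norm $\|m\|_V=\sup|m|+\int_0^{2\pi}|m'|$ on absolutely continuous
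functions is submultiplicative, and integration by parts gives
\begin{equation}\label{eq:abel}
 \Big|\int m\,e^{-inh}\,d\nu\Big|\le\|m\|_V\,S_n(\nu).
\end{equation}

\section{Transport of zeros}\label{sec:transport}
Composition with a map in $\cG$ need not preserve analyticity. In this
section we restore it by a factor that creates no zeros and has small
variation on most circles.

\subsection{The logarithmic derivative}
\begin{lemma}\label{lem:logder}
Let $f\in A^{-\gamma}\setminus\{0\}$ and $0<c<1$. There is a sequence $(z_i)$
in $\D$, containing the zeros of $f$, such that
$\sum_i(1-|z_i|)^{1+\eps}<\infty$ for all $\eps>0$ and
\[
 \Big|\frac{f'(z)}{f(z)}\Big|\lesssim
 \sum_{i:\ |z-z_i|<c(1-|z_i|)}\frac1{|z-z_i|}.
\]
\end{lemma}
\begin{proof}
Normalize $f$ so that $V(z)=-\log\big((1-|z|)^\gamma|f(z)|\big)\ge0$. By
Jensen's formula, the mean of $V$ on $|z|=r$ is $O(\log\frac1{1-r})$ as
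$r\to1$. Cover $\D$ with bounded overlap by disks $\Delta_l=D(c_l,\delta_l)$,
where $\delta_l=c(1-|c_l|)/100$. Choose $a_l\in\Delta_l$ at which $V$ does
not exceed its mean over $\Delta_l$, and put $m_l=\lceil1+V(a_l)\rceil$. Then
\[
 \sum_lm_l\delta_l^{1+\eps}\lesssim\int_\D(2+V)(1-|z|)^{\eps-1}\,dA<\infty.
\]
On $D(a_l,8\delta_l)$ we have $|f/f(a_l)|\le e^{Cm_l}$. By Jensen's formula,
$f$ has $O(m_l)$ zeros $w$ with $|w-a_l|\le4\delta_l$. By Landau's lemma
\cite[\S3.9, Lemma~$\alpha$]{Ti}, $f'/f$ differs from the sum of $1/(z-w)$
over these zeros by $O(m_l/\delta_l)$ on
$D(a_l,2\delta_l)\supset\Delta_l$. For each $l$, list these zeros together
with $m_l$ copies of $a_l$. All the listed points lie within $6\delta_l$ of
every point of $\Delta_l$, so the resulting sequence has the required
properties.
\end{proof}

\subsection{A multiplicative correction}
\begin{proposition}\label{prop:transport}
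Let $f\in A^{-\gamma}\setminus\{0\}$, $K\in\cG$, and $0<\eps<1$. There is a
function $u$, continuous off a discrete subset of $\D$, such that
$F=e^u\,(f\circ K)$ extends to a member of $A^{-\gamma}$ with
$Z(F)=K^{-1}(Z(f))$.

Moreover, let $J\in\cG$ and $u_r(x)=u(J(re^{ix}))$. For all small $y$, the
set of $r\in[1-2y,1-y]$ for which $u_r$ is absolutely continuous and
\begin{equation}\label{eq:good}
 \re u_r\le0,\qquad\|e^{u_r}\|_V\le Cy^{-\eps}
\end{equation}
has measure at least $y/2$. Here $C$ does not depend on $y$.
\end{proposition}
We call these radii \emph{good}.
\begin{proof}
Put $b=\bar\partial(f\circ K)/(f\circ K)=((f'/f)\circ K)\,\bar\partial K$.
Apply Lemma~\ref{lem:logder} with $c$ small, and set
\[
 \zeta_i=K^{-1}(z_i),\qquad y_i=1-|\zeta_i|,\qquad
 D_i=D(\zeta_i,y_i/4),\qquad \tau_i=y_i^{2-\eps/2}.
\]
Then $b=\sum_ib_i$, where $b_i$ is measurable, vanishes off $D_i$, and
satisfies $|b_i(\zeta)|\lesssim y_i^{1-\eps/4}/|\zeta-\zeta_i|$. With a large
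constant $M$, define
\[
 u_i(z)=\frac1\pi\int\Big(\frac{b_i(\zeta)}{\zeta-z}
      +\frac{z\,\overline{b_i(\zeta)}}{1-\bar\zeta z}\Big)dA(\zeta)
      -\frac{M\tau_i}{1-\bar\zeta_iz},\qquad u=\sum_iu_i.
\]

\emph{Analyticity and zeros.}
We have $\bar\partial u_i=-b_i$. The function $u_i$ is continuous off
$\zeta_i$ and grows at most logarithmically at $\zeta_i$. It lies in
$W^{1,3/2}_{\rm loc}$, because the Beurling transform is bounded on
$L^{3/2}$. On a compact subset of $\D$, all but finitely many $u_i$ are
analytic and $O(\tau_i)$, so the series converges. Hence $F$ is analytic off
the points $\zeta_i$ and meromorphic at each of them. Its order at $\zeta_i$
is its winding number along a small circle. This equals the winding number of
$f\circ K$, which is the order of $f$ at $z_i$. Thus $F$ is analytic and has
the stated zeros.

\emph{The real part.}
The real part of the integrand is
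\[
 \re\frac{b_i(\zeta)(1-|z|^2)}{(\zeta-z)(1-\zeta\bar z)}.
\]
For $\zeta\in D_i$ we have $|1-\bar\zeta z|\asymp|1-\bar\zeta_iz|$, and this
is also comparable to $|\zeta-z|$ when $z\notin2D_i$. If
$|z-\zeta_i|\ge y_i^3/4$, then
\[
 \int\frac{|b_i(\zeta)|}{|\zeta-z|}\,dA(\zeta)
 \lesssim\frac{y_i^{2-\eps/4}\log(e/y_i)}{|1-\bar\zeta_iz|}
 \lesssim\frac{\tau_i}{|1-\bar\zeta_iz|}.
\]
Since $\re(1-\bar\zeta_iz)^{-1}\ge(1-|z|)|1-\bar\zeta_iz|^{-2}$, a large $M$
gives $\re u\le0$ outside the disks $D(\zeta_i,y_i^3/4)$. The radii
$r\in[1-2y,1-y]$ for which $J(r\T)$ meets one of these disks have measure
$\lesssim\sum_{y_i\asymp y}y_i^3\lesssim y^{3/2}$.

\emph{The variation.}
Off $2D_i$ we have $|\nabla u_i|\lesssim\tau_i|1-\bar\zeta_iz|^{-2}$, and the
two analytic terms of $u_i$ satisfy this bound everywhere. On $2D_i$, the
$L^{3/2}$ estimate and H\"older's inequality give
\[
 \int_{2D_i}|\nabla u_i|\,dA\lesssim y_i^{2/3}\|b_i\|_{3/2}+\tau_i
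 \lesssim\tau_i.
\]
Therefore
\[
 \int_{y\le1-|z|\le2y}|\nabla u|\,dA\lesssim\sum_i\frac{\tau_i\,y}{y+y_i}
 \le y^{1-\eps}\sum_iy_i^{1+\eps/2}\lesssim y^{1-\eps}.
\]
The same bound holds for $u\circ J$, since $J$ is bi-Lipschitz. By Fubini's
theorem and Chebyshev's inequality, $u_r$ is absolutely continuous with
$\int|u_r'|\lesssim y^{-\eps}$ outside a set of radii of measure $y/4$. This
proves~\eqref{eq:good}. Taking $J$ to be the identity, we get
$|F|\lesssim y^{-\gamma}$ on good circles, so $F\in A^{-\gamma}$ by the
maximum principle.
\end{proof}

Together with Theorem~\ref{thm:KS}, this shows that
\begin{equation}\label{eq:Dinv}
 D^+(H(W))=D^+(W)\qquad(H\in\cG).
\end{equation}

\section{Fourier estimates for random changes of variable}\label{sec:fourier}
Let $2\le\sigma<\infty$. We call a random element $H$ of $\cG$
\emph{$\sigma$-dispersive} if, for all $0<d\le1$ and $\eps>0$,
\begin{equation}\label{eq:dispersive}
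 \E\sum_{N\le n<2N}S_n(\nu)^\sigma\le C_{d,\eps}\,N^{1-\sigma d/2+\eps}
 \qquad(\nu\in\cM_d,\ N\ge1).
\end{equation}
By H\"older's inequality, the property passes to smaller $\sigma$. It is the
only feature of the randomness that later sections use.

\subsection{A fourth moment over the M\"obius group}
\begin{proposition}\label{prop:mobius}
If $a$ has a smooth probability density $g$ with compact support in $\D$,
then $\phi_a$ is $4$-dispersive.
\end{proposition}
\begin{proof}
Fix a smooth $\chi\ge0$, supported in $[1/2,3]$ and equal to one on $[1,2]$.
We first prove that, for $\nu\in\cM_d$ and $N\ge2$,
\begin{equation}\label{eq:L4}
 \E\sum_n\chi(n/N)\Big|\int\phi_a^{-n}\,d\nu\Big|^4
 \lesssim|\nu|(\T)\,N^{1-2d}\log N.
\end{equation}
The left side is at most $\int|\mathcal J|\,d|\nu|^{\otimes4}$, where, for
$z_1,\ldots,z_4\in\T$,
\[
 \mathcal J=\sum_n\chi(n/N)\int e^{-in\Theta(a)}g(a)\,dA(a),\qquad
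 e^{i\Theta(a)}=\frac{\phi_a(z_1)\phi_a(z_2)}{\phi_a(z_3)\phi_a(z_4)}.
\]

\emph{The phase.}
Put $s=z_1+z_2$, $t=z_1z_2$, $s'=z_3+z_4$, $t'=z_3z_4$, and
$\delta=|s-s'|+|t-t'|$. Expanding
$\phi_a(z_1)\phi_a(z_2)=(t-as+a^2)/(1-\bar as+\bar a^2t)$, we find
\[
 e^{i\Theta(a)}-1=
 \frac{1-|a|^4}{(1-\bar as+\bar a^2t)(t'-as'+a^2)}\,
 L\Big(\frac a{1+|a|^2}\Big),
\]
where
\[
 L(b)=(t-t')-b(s-s')-\bar b(ts'-t's).
\]
The function $L$ is real-affine, and $|L|+|\nabla L|\asymp\delta$ on $\D$.
The map $a\mapsto a/(1+|a|^2)$ is a diffeomorphism of $\D$ onto a disk. On
compact subsets of $\D$, the factor in front of $L$ has bounded derivatives
and is bounded away from zero, uniformly in the $z_j$. So, near the support
of $g$,
\[
 |e^{i\Theta}-1|+|\nabla\Theta|\asymp\delta,
\]
and every derivative of $\Theta$ of positive order is $O(\delta)$.

Take a fixed, sufficiently fine partition of unity. On each piece, either
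$|e^{i\Theta}-1|\gtrsim\delta$ or $|\nabla\Theta|\gtrsim\delta$. In the first
case sum by parts three times in $n$, and in the second integrate by parts
three times in $a$. This gives
\begin{equation}\label{eq:J}
 |\mathcal J|\lesssim N(1+N\delta)^{-3}.
\end{equation}

\emph{Counting quadruples.}
Suppose $\delta\le v\le6$. Since
$(z_1-z_3)(z_1-z_4)=(s-s')z_1-(t-t')$, the point $z_1$ is within
$\min(\sqrt v,2v/|z_3-z_4|)$ of $z_3$ or of $z_4$. The point $z_2$ is within
$v$ of $t'/z_1$. Integrating first in $z_2$ and $z_1$, and then in $z_4$ over
dyadic ranges of $|z_3-z_4|$, we obtain
\[
 |\nu|^{\otimes4}\{\delta\le v\}
 \lesssim v^d\iint\min\Big(\sqrt v,\frac v{|z_3-z_4|}\Big)^d\,d|\nu|\,d|\nu|
 \lesssim|\nu|(\T)\,v^{2d}\log\frac{12}v.
\]
As $2d<3$, this and~\eqref{eq:J} imply~\eqref{eq:L4}.

\emph{Partial integrals.}
Any interval $[0,x]$ is a union of dyadic arcs, at most one from each
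generation $k\le\log_2N$, and a remainder of length at most $2/N$. Hence
\[
 S_n(\nu)^4\lesssim N^{-4d}+\log^3N\sum_{k\le\log_2N}\ \sum_{|I|=2^{-k}}
       \Big|\int_I\phi_a^{-n}\,d\nu\Big|^4.
\]
Apply~\eqref{eq:L4} to each restriction $\nu|_I$. Their masses add up to at
most one in each generation, which proves~\eqref{eq:dispersive}.
\end{proof}

\subsection{A Gaussian diffeomorphism}
Let $\xi_k,\xi_k'$ be independent standard real Gaussian variables, and put
\[
 X(x)=\sum_{k\ge1}k^{-5/2}(\xi_k\cos kx+\xi_k'\sin kx),\qquad
 \widetilde X(x,y)=\frac{1+i}2X(x+y)+\frac{1-i}2X(x-y).
\]
Since $\E|X'(x+t)-X'(x)|^2\lesssim t^2\log(1/|t|)$ for small $t$, the
function $X'$ is almost surely H\"older of every order less than one. Fix a
smooth $\chi_0$ equal to zero on $[0,1/3]$ and to one on $[2/3,1]$, and define
\[
 H(re^{ix})=re^{ix}\exp\big(i\chi_0(r)\widetilde X(x,-\log r)\big).
\]
At $y=0$ we have $\widetilde X=X$ and
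$(\partial_x+i\partial_y)\widetilde X=0$. Thus $h(x)=x+X(x)$, and
$\bar\partial H=0$ on $\T$.

For every $c>0$, the event $\sum_kk^{-3/2}(|\xi_k|+|\xi_k'|)\le c$ has
positive probability, and on this event
$\|H-\mathrm{id}\|_{C^1}\lesssim c$. If $c$ is small, then $H$ is injective,
has positive Jacobian, and maps $\T$ onto itself, so $H\in\cG$. The
\emph{Gaussian diffeomorphism} is $H$ conditioned on this event.

\begin{proposition}\label{prop:gauss}
The Gaussian diffeomorphism is $\sigma$-dispersive for every $\sigma<\infty$.
\end{proposition}
\begin{proof}
Conditioning increases moments by at most a constant factor, so we work with
the unconditioned process. By stationarity it suffices to bound the moments
of $\sup_{0\le t\le\pi}|Y_t|$, where $Y_t=\int_0^te^{-inh}\,d\nu$ and
$n\ge2$. Let $\mathcal F_s$ be generated by the restriction of $X$ to
$[0,s]$.

\emph{Conditional variance.}
Let $0\le s\le x'<x\le\pi$ and $l=x-s$. Fix a real
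$\varphi_0\in C_c^\infty(0,2)$ with integral zero, $\varphi_0(1)=1$, and
$\varphi_0(v)\le v$ on $[0,1]$. The function
$\varphi(t)=l\,\varphi_0((t-s)/l)$ is supported in $(s,2\pi)$. Its cosine and
sine coefficients $\alpha_k,\alpha_k'$ are $O(l^2(1+kl)^{-4})$. Hence
$Z=\sum_kk^{5/2}(\alpha_k\xi_k+\alpha_k'\xi_k')$ satisfies
\[
 \E Z^2\lesssim l^{-2},\qquad \E[ZX(t)]=\varphi(t).
\]
In particular, $Z$ is independent of $\mathcal F_s$. Since
$\varphi(x)-\varphi(x')\ge x-x'$, the Cauchy--Schwarz inequality gives
\[
 \operatorname{Var}\big(X(x)-X(x')\mid\mathcal F_s\big)
 \gtrsim(x-x')^2(x-s)^2.
\]
Conditional laws are Gaussian and $\nu$ has no atoms, so
\begin{align*}
 \E\big[|Y_\pi-Y_s|^2\mid\mathcal F_s\big]
 &\le2\iint_{s\le x'<x\le\pi}e^{-cn^2(x-x')^2(x-s)^2}\,d|\nu|(x')\,d|\nu|(x)\\
 &\lesssim\int_s^\pi\min\Big(x-s,\frac1{n(x-s)}\Big)^d\,d|\nu|(x)
 \lesssim n^{-d}\log n.
\end{align*}

\emph{Higher moments.}
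We use the John--Nirenberg argument for adapted processes, due to Stroock and
Varadhan and to Geiss; see~\cite{Le}. Put $\beta=Cn^{-d/2}\sqrt{\log n}$ with
$C$ large. Then $Y$ oscillates by at most $\beta$ between consecutive points
of the grid $\{k\pi/n\}$. For a stopping time $\tau$ with values in the grid,
$\E[|Y_\pi-Y_\tau|\mid\mathcal F_\tau]\le\beta$. Consequently
$\E[|Y_{\tau'}-Y_\tau|\mid\mathcal F_\tau]\le2\beta$ for any two such times
$\tau\le\tau'$.

Starting at zero, mark the successive grid times at which $Y$ has moved by
more than $4\beta$ since the previous mark. Each further mark occurs with
conditional probability at most $1/2$, and each move has size at most
$5\beta$. Therefore $\mathbb P(\sup_t|Y_t|>5\beta j)\le2^{-j}$ for $j\ge1$.
It follows that $\E S_n(\nu)^\sigma\lesssim\beta^\sigma$, which
gives~\eqref{eq:dispersive}.
\end{proof}

\section{Exact realization for \texorpdfstring{$p>2$}{p > 2}}\label{sec:existence}
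We now transport the function supplied by Theorem~\ref{thm:KS} and estimate
its coefficients.

\begin{proposition}\label{prop:existence}
Let $2<p<\infty$, let $H$ be $p$-dispersive, and suppose $d(W)<2/q$. Then
$H(W)$ is almost surely an exact zero set for $\lp$.
\end{proposition}
\begin{proof}
By~\eqref{eq:KS}, we may choose $\gamma$ and $\eps>0$ with
\[
 D^+(W)<\gamma,\qquad \gamma+4\eps<\frac12-\frac1p.
\]
Take $f$ with $Z(f)=W$ and $|f(z)|\le(1-|z|)^{-\gamma}$. The measures
$d\nu_r=(1-r)^\gamma f(re^{ix})\,dx/2\pi$ belong to $\cM_1$ and are not
random. By~\eqref{eq:dispersive}, the series
\begin{equation}\label{eq:series}
 \sum_{N=4,8,16,\ldots}N^{p(\gamma+3\eps)}\;
 N\int_{1-2/N}^{1-1/N}\sum_{N\le n<2N}\big(S_n(\nu_r)+N^{-1}\big)^p\,dr
\end{equation}
has finite expectation. Fix an $H$ for which it converges.

Apply Proposition~\ref{prop:transport} with $K=H^{-1}$ and $J=H$. It gives an
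analytic $F$ with $Z(F)=H(W)$ and $F(H(re^{ix}))=e^{u_r(x)}f(re^{ix})$. Let
$N$ be large, let $r$ be good for $y=1/N$, and let $N\le n<2N$. Cauchy's
formula on the curve $H(r\T)$ reads
\[
 \widehat F(n)=\frac1{2\pi i}\int_0^{2\pi}
   f(re^{ix})\,e^{-inh}\,e^{u_r-n\rho_r}\,(ih'+\rho_r')\,dx.
\]
Put $k(x)=iN\big(h(x+1/N)-h(x)\big)$. By~\eqref{eq:rho},~\eqref{eq:good}, and
the H\"older continuity of $h'$,
\[
 |ih'+\rho_r'-k|\lesssim N^{\eps-1},\qquad
 |e^{u_r-n\rho_r}|\lesssim1,\qquad
 \|e^{u_r}\|_V+\|e^{-n\rho_r}\|_V+\|k\|_V\lesssim N^\eps.
\]
Replace $ih'+\rho_r'$ by $k$ and use~\eqref{eq:abel}. We obtain
\[
 |\widehat F(n)|\lesssim N^{\gamma+3\eps}\big(S_n(\nu_r)+N^{-1}\big).
\]
Raise this to the power $p$, sum over $n$, and average over the good radii.
The convergence of~\eqref{eq:series} shows that $F\in\lp$.
\end{proof}

\section{The covering condition}\label{sec:covering}
This section is deterministic. We show that $(C_d)$ produces functions with
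prescribed zeros in weighted Dirichlet spaces, and that it follows from a
very weak form of smoothness.

\subsection{From coverings to functions}
The outer factor below is modeled on Carleson's construction~\cite{Car}.

\begin{proposition}\label{prop:sufficient}
Let $W$ satisfy $(C_d)$, let $d<d'<1$, and let $H\in\cG$. Then $H(W)=Z(F)$
for some bounded $F\in\cD_{1-d'}$.
\end{proposition}
\begin{proof}
For an arc $I$, let $z_I$ be the point of modulus $1-|I|$ on the radius
through the midpoint of $I$. The measure
\[
 \lambda=\sum_{w\in W}(1-|w|)\delta_w+\sum_{k\ge0}\sum_{I\in\cU_k}|I|\delta_{z_I}
\]
is finite by the case $j=0$ of $(C_d)$. Let $B$ be the Blaschke product of
$H(W)$, and put
\[
 g(z)=\sum_{k\ge0}\sum_{I\in\cU_k}\frac{|I|}{1-\overline{H(z_I)}z},\qquad
 F=Be^{-Mg}.
\]
Each term of $g$ has positive real part, so $|F|\le1$ and $Z(F)=H(W)$.
By~\eqref{eq:bilip},
\begin{equation}\label{eq:Fprime}
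 |F'(H(z))|\lesssim e^{-M\re g(H(z))}
      \int\frac{d\lambda(\zeta)}{|1-\bar\zeta z|^2}.
\end{equation}
Fix $\eps>0$ with $d+\eps\log_2C_0<d'$. Consider the circle $|z|=1-y$, where
$y\le1/2$, and let $j=\lceil\eps\log_2(1/y)\rceil$.

Suppose first that $|1-\bar z_Iz|\le16|I|$ for some $I\in\cU_j$. Since $Q(I')$
has diameter at most $8|I'|$, we get $|1-\bar z_{I'}z|\le24|I'|$ for the arc
$I'\supset I$ in each $\cU_k$, $k\le j$. Each of these arcs contributes at
least a fixed constant to $\re g(H(z))$. Thus
$|F'(H(z))|\lesssim e^{-cMj}y^{-2}$, and we choose $M$ so large that this is
bounded.

For the remaining $z$, we have $|1-\bar\zeta z|\ge|1-\bar z_Iz|/2$ whenever
$I\in\cU_j$ and $\zeta\in Q(I)$. Split $\lambda$ into three parts: the zeros
with $1-|w|>2^{-j}$, the arcs of $\cU_k$ with $k<j$, and the rest. The last
part is carried by the boxes $Q(I)$, $I\in\cU_j$, with mass at most
$\lambda_j(I)$ in each. The integral of $|1-\bar\zeta z|^{-2}$ over our
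circle is comparable to $(1-|\zeta|+y)^{-1}$. Hence~\eqref{eq:Fprime} gives
\[
 \int_0^{2\pi}|F'(H((1-y)e^{ix}))|\,dx
 \lesssim2^j+\sum_{k<j}\sum_{I\in\cU_k}\frac{|I|}{|I|+y}
      +\sum_{I\in\cU_j}\frac{\lambda_j(I)}{|I|+y}
 \lesssim y^{-d}C_0^{\,j}.
\]
Here we used $|I|\le\lambda_k(I)$ and $(|I|+y)^{-1}\le y^{-d}|I|^{d-1}$.
Since $F$ is bounded, $|F'\circ H|\lesssim1/y$ on the circle. The integral of
$|F'\circ H|^2$ over it is therefore $O(y^{-1-d-\eps\log_2C_0})$. Multiplying
by $y^{d'}$, integrating in $y$, and changing variables by $H$, we obtain
$F\in\cD_{1-d'}$.
\end{proof}

\subsection{From functions to coverings}
In the next statement the order of smoothness $\eta$ may be arbitrarily
small. Only the dimension $d$ enters the conclusion.

\begin{proposition}\label{prop:necessary}
Let $0<d<1$ and $0<\eta<1$. Suppose that a nonzero analytic function $G$
vanishes on $W$ and satisfies
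\begin{equation}\label{eq:weaksmooth}
 \sup_{\nu\in\cM_d}\int|G'(re^{ix})|\,d|\nu|(x)\lesssim(1-r)^{\eta-1}
 \qquad(0<r<1).
\end{equation}
Then $W$ satisfies $(C_{d'})$ for every $d'\in(d,1)$.
\end{proposition}
\begin{proof}
\emph{Exceptional sets.}
Write $\|g\|_*=\sup_{\nu\in\cM_d}\int|g|\,d|\nu|$. This norm is rotation
invariant and dominates the $L^1$ norm. Let $G^*$ be the radial limit of $G$
where it exists, and zero elsewhere. By~\eqref{eq:weaksmooth}, the limit
exists $|\nu|$-almost everywhere for each $\nu\in\cM_d$, and
$\|G^*-G(re^{i\cdot})\|_*\lesssim(1-r)^\eta$. In particular $G\in H^1$.
Comparing with the circle $r=1-|t|$ for small $t$, we get
$\|G^*(\cdot+t)-G^*\|_*\lesssim|t|^\eta$. Put $\theta=2^{-\eta/3}$ and
\[
 \omega_k(x)=\frac1{2\pi}\int_{-\pi}^{\pi}|G^*(x+t)-G^*(x)|\,P_{1-2^{-k}}(t)\,dt.
\]
Then $\|\omega_k\|_*\lesssim\theta^{3k}$. By Frostman's lemma, the set
$\{\omega_k>\theta^{2k}\}$ is covered by a family $\mathcal E_k$ of dyadic
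arcs with $\sum_{I\in\mathcal E_k}|I|^d\lesssim\theta^k$.

\emph{The coverings.}
Let $\mathcal A_j$ consist of the dyadic arcs of length $2^{-j}$ on which the
mean of $|G^*|$ is at most $\theta^j$. Fix a large $j_0$. For $j\ge j_0$, let
$U_j$ be the union of the arcs in $\mathcal A_j$ and in all $\mathcal E_k$,
$k\ge j$. For $j<j_0$, let $U_j=\T$. Let $\cU_j$ be the family of maximal
dyadic arcs contained in $U_j$. By subadditivity of $t\mapsto t^d$,
\begin{equation}\label{eq:content}
 \sum_{I\in\cU_j}|I|^d\lesssim2^j.
\end{equation}

Let $j\ge j_0$, and let $I$ be a dyadic arc with $|I|=2^{-k}\le2^{-j}$ that
contains a point $x\notin U_j$. Then $\omega_j(x)$ and $\omega_k(x)$ are at
most $\theta^{2j}$. The dyadic arc of length $2^{-j}$ containing $x$ is not in
$\mathcal A_j$, so $|G^*(x)|\ge\theta^j-C\theta^{2j}$. The mean of $|G^*|$ on
$I$ is therefore at least $\theta^j-2C\theta^{2j}>\theta^{j+1}$. Hence every
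arc of $\mathcal A_{j+1}$ lies in $U_j$, and $U_{j+1}\subset U_j$.

Next let $z$ lie in the top half of $Q(I)$, where
$2^{-k-1}<1-|z|\le2^{-k}$. The Poisson integral of $|G^*-G^*(x)|$ at $z$ is
$O(\omega_k(x))$. For large $j_0$ this gives
\begin{equation}\label{eq:top}
 |G(z)|\ge\theta^j/2,\qquad P[|G^*|](z)\le|G(z)|+1.
\end{equation}
So the top half of $Q(I)$ contains no point of $W$. Every $w$ with
$1-|w|\le2^{-j}$ lies in the top half of some dyadic box of length at most
$2^{-j}$, whose base must then be contained in $U_j$. The families $\cU_j$
thus have the two required covering properties.

\emph{The local mass.}
Put $\psi=\log^+(1/|G^*|)$ and
\[
 \mu(I)=\sum_{w\in W\cap Q(I)}(1-|w|)+\int_I\psi.
\]
Since $G\in H^1$, we have $\mu(\T)<\infty$. Let $B$ be the Blaschke product of
$W$. For $I$ and $z$ as in~\eqref{eq:top}, the inner--outer factorization and
the concavity of the logarithm give
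\[
 \frac{\mu(I)}{|I|}\lesssim\log\frac1{|B(z)|}+P[\psi](z)
 \le P[\log^+|G^*|](z)-\log|G(z)|
 \le\log\frac{2+|G(z)|}{|G(z)|}\lesssim j.
\]
Now let $I\in\cU_j$ have length $2^{-n}$. If $n>j$, the last estimate applies
to the parent of $I$. If $n\le j$, use $\mu(I)\le\mu(\T)$. In both cases
$\mu(I)\lesssim2^j|I|$.

For $k>\max(j_0,3n/\eta)$, the arcs of $\mathcal A_k$ that meet $I$ lie in
$I$, and $|G^*|\le2\theta^k$ on at least half of each. Thus
\[
 |U_k\cap I|\le2\,|\{x\in I:|G^*(x)|\le2\theta^k\}|+C\theta^k.
\]
The sum over these $k$ is $O(|I|+\int_I\psi)$. For smaller $k$, use
$|U_k\cap I|\le|I|$. Altogether $\lambda_j(I)\lesssim(2^j+n)|I|$.
By~\eqref{eq:content},
\[
 \sum_{I\in\cU_j}|I|^{d'-1}\lambda_j(I)\lesssim2^j\sum_{I\in\cU_j}|I|^d
 \lesssim4^j.\qedhere
\]
\end{proof}

\subsection{The geometric formula}
\begin{proof}[Proof of Theorem~\ref{main:geometry}]
By Proposition~\ref{prop:sufficient}, $(C_d)$ implies $d(W)\le d$.
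Conversely, let $d(W)<d_1<d<1$, and let $G\in\cD_{1-d_1}\setminus\{0\}$ vanish
on $W$. Then $\int|G'(re^{ix})|^2dx\lesssim(1-r)^{-1-d_1}$. For
$\nu\in\cM_d$ we have $P_{\sqrt r}*|\nu|\lesssim(1-r)^{d-1}$, so
subharmonicity gives
\[
 \int|G'(re^{ix})|^2\,d|\nu|\lesssim(1-r)^{d-1}\int|G'(\sqrt re^{ix})|^2\,dx
 \lesssim(1-r)^{d-d_1-2}.
\]
Thus~\eqref{eq:weaksmooth} holds with $\eta=(d-d_1)/2$. By
Proposition~\ref{prop:necessary}, $W$ satisfies $(C_{d'})$ whenever
$d(W)<d'<1$. This proves the first assertion. If no $(C_d)$ holds, then
$d(W)\ge1$ and~\eqref{eq:KS} applies.
\end{proof}

\section{Uniqueness for \texorpdfstring{$p<2$}{p < 2}}\label{sec:uniqueness}
For $p<2$, a function vanishing on $H(W)$ may depend on $H$ in an arbitrary
way. We therefore apply~\eqref{eq:dispersive} to test measures, which do not.

\subsection{Extraction of a smooth function}
\begin{proposition}\label{prop:uniqueness}
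Let $1<p<2$, let $H$ be $q$-dispersive, and suppose $d(W)>2/q$. Then $H(W)$
is almost surely a uniqueness set for $\lp$.
\end{proposition}
\begin{proof}
Removing finitely many points does not change $d(W)$, so assume $0\notin W$.
Fix $d$ with $2/q<d<\min(d(W),1)$, and put
\[
 \beta=\frac d2-\frac1q,\qquad\eta=\frac{d\beta}{16}.
\]
Suppose that $H(W)$ is a zero set for $\lp$ with positive outer probability.
We shall find a nonzero $G$ that vanishes on $W$ and
satisfies~\eqref{eq:weaksmooth}. Propositions~\ref{prop:necessary}
and~\ref{prop:sufficient} then give the contradiction $d(W)\le d$.

\emph{Test functionals.}
For $\nu\in\cM_d$ and $0<y\le1/6$, put $r_0=1-3y$ and
\[
 L(G)=y^{1-\eta}\int\partial_xG(r_0e^{ix})\,d\nu(x).
\]
Let $\mathcal L$ be the family of these functionals. For every
$r\in[1-2y,1-y]$, the Poisson formula gives
\[
 L(G)=y^{-\eta}\int_0^{2\pi}G(re^{it})a_r(t)\,dt,\qquad
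 a_r(t)=\frac y{2\pi}\int P_{r_0/r}'(x-t)\,d\nu(x).
\]
Since $\|yP'_{r_0/r}\|_1\lesssim1$, the measure
$\nu_r=\overline{a_r}\,dt$ lies in a fixed multiple of $\cM_d$. Since
$yP_{r_0/r}*|\nu|\lesssim y^d$, the function $a_r$ has a periodic primitive of
size $O(y^d)$. Put $n_0=y^{-d/4}$, and define random variables
\[
 T_r=\Big(\sum_{n>n_0}S_n(\nu_r)^q\Big)^{1/q},\qquad
 Y_L=1+y^{-1-2\eta}\int_{1-2y}^{1-y}T_r\,dr.
\]
By~\eqref{eq:dispersive}, $\E T_r\lesssim n_0^{-\beta/2}=y^{2\eta}$. Hence
\begin{equation}\label{eq:EY}
 \E Y_L\le C_1\qquad(L\in\mathcal L).
\end{equation}

\emph{An estimate for fixed $H$.}
Suppose that $f\in\lp\setminus\{0\}$ vanishes on $H(W)$. Division by a linear
factor at a zero preserves $\lp$ \cite[Lemma~2.1]{ACP}, so we may assume
$f(H(0))\ne0$. Apply Proposition~\ref{prop:transport} with $\gamma=1$,
$\eps=\eta$, $K=H$, and $J$ the identity. After multiplying $f$ by a
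constant, we obtain $G_H=e^u(f\circ H)\in A^{-1}$, vanishing on $W$, with
$G_H(0)=1$. We claim that
\begin{equation}\label{eq:LG}
 |L(G_H)|\le C(H)\,Y_L\qquad(L\in\mathcal L).
\end{equation}
This is clear when $y$ is bounded below, since $Y_L\ge1$. For small $y$ and
good $r$, write
\[
 G_H(re^{it})=\sum_{n\ge0}\widehat f(n)\,m_n(t)\,e^{inh(t)},\qquad
 m_n=e^{u_r+n\rho_r}.
\]
By~\eqref{eq:rho} and~\eqref{eq:good}, $|m_n|\le1$ and
\[
 \|m_n\|_V\lesssim y^{-\eta}+ny^{1-\eta}e^{-cny}\lesssim y^{-\eta}.
\]
For $n\le n_0$, the variation of $m_ne^{inh}$ is $O(n_0)$, because
$\eta\le d/4$. Integrating by parts, we see that these terms contribute
$O(n_0^2y^d)=O(y^{d/2})$ to $\int G_H(re^{it})a_r(t)\,dt$.
By~\eqref{eq:abel} and H\"older's inequality, the terms with $n>n_0$
contribute $O(y^{-\eta}\|f\|_pT_r)$. Thus
$|L(G_H)|\lesssim1+y^{-2\eta}T_r$. Averaging over the good radii
proves~\eqref{eq:LG}.

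\emph{Convexity.}
For an integer $R$, let $\mathcal K$ be the set of analytic functions $G$
that vanish on $W$ and satisfy $G(0)=1$ and $|G(z)|\le R/(1-|z|)$. It is
convex, and compact for locally uniform convergence. For some $R$, the set
$\Omega$ of those $H$ for which $G_H\in\mathcal K$ and $C(H)\le R$ has outer
probability $\delta>0$. Put $M=2RC_1/\delta$. We claim that some
$G\in\mathcal K$ satisfies $\re L(G)\le M$ for all $L\in\mathcal L$.

Otherwise, by compactness, there are $L_1,\ldots,L_k\in\mathcal L$ such that
the image of $\mathcal K$ under $(\re L_1,\ldots,\re L_k)$ misses
$(-\infty,M]^k$. Separating these two convex sets, we find $t_i\ge0$ with
$\sum t_i=1$ and
\[
 \sum_it_i\re L_i(G)>M\qquad(G\in\mathcal K).
\]
By~\eqref{eq:EY}, the event $\sum t_iY_{L_i}>2C_1/\delta$ has probability at
most $\delta/2$. Some $H\in\Omega$ lies outside it. For this $H$,
\eqref{eq:LG} gives $\sum t_i|L_i(G_H)|\le M$, a contradiction.

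The claim follows. Since $\cM_d$ is stable under multiplication by unimodular
Borel functions, the resulting $G$ satisfies~\eqref{eq:weaksmooth}.
\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorems~\ref{main:mobius} and~\ref{main:all}]
First let $H\in\cG$ be arbitrary. If $d(W)<1$, then $d(H(W))\le d(W)$ by
Theorem~\ref{main:geometry} and Proposition~\ref{prop:sufficient}. If
$d(W)\ge1$, the same inequality follows from~\eqref{eq:KS}
and~\eqref{eq:Dinv}. Applying it to $H^{-1}$ gives equality. Assertion~(2)
for $p\ge2$ now follows from~\eqref{eq:holder}. Assertion~(1) for $p\le2$
follows from Theorem~\ref{main:geometry},
Proposition~\ref{prop:sufficient}, and~\eqref{eq:holder}.

Next let $H$ be the Gaussian diffeomorphism. By
Propositions~\ref{prop:gauss}, \ref{prop:existence},
and~\ref{prop:uniqueness}, almost surely (1) holds for all rational $p>2$ and
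(2) holds for all rational $p\in(1,2)$. The spaces $\lp$ increase with $p$,
and the hypotheses are strict inequalities. So (1) extends to all
$2<p\le\infty$ by passing to a smaller rational exponent, and (2) extends to
all $1\le p<2$ by passing to a larger one. This proves
Theorem~\ref{main:all}.

For $H=\phi_a$, Proposition~\ref{prop:mobius} permits the same argument when
$p\le4$ and $q\le4$. Countably many choices of the density $g$ exhaust $\D$,
which proves Theorem~\ref{main:mobius}.
\end{proof}

In each part of Corollary~\ref{cor:iff}, the geometric condition is
equivalent to $d(W)\le2/q$, by~\eqref{eq:KS} or by
Theorem~\ref{main:geometry}. The corollary follows by applying
Theorems~\ref{main:mobius} and~\ref{main:all} to exponents slightly larger
than $p$.

\section{Applications to exactness and shift-invariant subspaces}\label{sec:applications}
We first show that the change of variable is indispensable. We then compute
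$d(W)$ for orbits of Fuchsian groups and use these orbits to prescribe
intersections of invariant subspaces.

\subsection{Exceptional origins}
\begin{corollary}\label{cor:polygons}
\begin{enumerate}
\item There is a uniqueness set $W$ for $\ell_A^\infty$ such that, for almost
every $a$, the set $\phi_a(W)$ is an exact zero set for every $\lp$, $p>2$.
\item There is an exact zero set $W$ for every $\lp$, $p>1$, such that, for
almost every $a$, the set $\phi_a(W)$ is a uniqueness set for every $\lp$,
$p<2$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $0\notin W$, a nonzero function vanishing on $W$ can be divided by a
monomial so that $f(0)=1$. If $f$ vanishes on the polygon $\{z^n=\rho\}$,
averaging over the vertices as in~\cite{ACP} gives
\begin{equation}\label{eq:polygon}
 1\le\sum_{k\ge1}|\widehat f(kn)|\rho^k.
\end{equation}

(1) Let $n_m=2^{m^2}$ and $W=\bigcup_{m\ge2}\{z^{n_m}=1/m\}$. For
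$f\in\ell_A^\infty$,~\eqref{eq:polygon} would give $\|f\|_\infty\ge m-1$ for
all $m$, so $W$ is a uniqueness set. On the other hand, the coefficients of
$\prod_{m\ge2}(1-mz^{n_m})$ with index in $[n_m,n_{m+1})$ have square sum at
most $\prod_{k\le m}(1+k^2)=n_m^{o(1)}$. This product lies in every
$\cD_\alpha$, $\alpha<0$. Hence $d(W)\le1$, and Theorem~\ref{main:mobius}
applies.

(2) Let $n_1=1$, $n_{m+1}=(2^m+1)n_m$, and
$W=\bigcup_{m\ge1}\{z^{n_m}=e^{-2^{-m}}\}$. By~\cite[Theorem~4.3]{ACP}, $W$
is an exact zero set for $\lp$, $1<p<\infty$, because
$\sum_m2^{m(1-p)}<\infty$. For $f\in\cD_\alpha$ with $\alpha>0$, the right
side of~\eqref{eq:polygon} is $O(n_m^{-\alpha/2}2^{m/2})$, which tends to
zero. Hence $d(W)\ge1$, and Theorem~\ref{main:mobius} applies again.
\end{proof}

\subsection{Generic exactness and unions}
The non-exact set of~\cite{ACP} shows that the first assertion below fails
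for the identity map whenever $1<p<p_1<2$.

\begin{corollary}\label{cor:exact}
Let $W,W'$ be sequences, and let $H$ be the Gaussian diffeomorphism. Almost
surely, the following hold for all $1\le p<p_1\le\infty$.
\begin{enumerate}
\item If $H(W)$ is a zero set for $\lp$, then it is an exact zero set for
$\ell_A^{p_1}$.
\item If $p<2$ and both $H(W)$ and $H(W')$ are zero sets for $\lp$, then their
union is an exact zero set for $\ell_A^{p_1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{main:all}, the hypothesis of (1) implies $d(W)\le2/q$, and
this implies exactness for $p_1$. In (2), both $d(W)$ and $d(W')$ are at most
$2/q<1$. The functions in Proposition~\ref{prop:sufficient} are bounded, and
the bounded members of $\cD_{1-d}$ form an algebra. Hence
$d(W\cup W')\le2/q$, and we apply Theorem~\ref{main:all} to $W\cup W'$.
\end{proof}

\subsection{Fuchsian orbits and intersections of invariant subspaces}
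\begin{lemma}\label{lem:orbit}
Let $W$ be the preimage of $m$ points under the universal covering of a
compact Riemann surface of genus $g\ge2$ by $\D$. Then $d(W)=1+m/(g-1)$.
\end{lemma}
\begin{proof}
Put $\gamma=m/(2g-2)$. The surface has hyperbolic area $4\pi(g-1)$, so there
is a function $v$, invariant under the covering group, with
\[
 \Delta v=2\pi\sum_{w\in W}\delta_w-\frac{4\gamma}{(1-|z|^2)^2}.
\]
It is bounded above and integrable on the surface. Moreover
$v-\gamma\log(1-|z|^2)=\log|f|$ for an analytic $f$ with $Z(f)=W$. Thus
$f\in A^{-\gamma}$ and $d(W)\le1+2\gamma$.

If $G\not\equiv0$ vanishes on $W$, then $\log|G/f|$ is subharmonic. The means
of $v$ over the annuli $y\le1-|z|\le2y$ are bounded, by invariance and
compactness. So the mean of $\log|G|$ over such an annulus is at least
$\gamma\log(1/y)-C$. For $G\in\cD_\alpha$ with $\alpha<0$, this mean is at
most $-(\alpha/2)\log(1/y)+C$. Hence $\alpha\le-2\gamma$, and
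$d(W)\ge1+2\gamma$.
\end{proof}

For example, let $W$ be a single orbit and $g\ge4$. For almost every choice
of origin, $W$ is an exact zero set for $\lp$ when $p>2(g-1)/(g-2)$, and a
uniqueness set when $p<2(g-1)/(g-2)$.

The case $k=1$ of our last statement is contained in a theorem of Abakumov,
which is reproved with zero sets in~\cite{ACP}.

\begin{corollary}\label{cor:invariant}
Let $2<p<\infty$ and $k\ge1$. There is a sequence of closed shift-invariant
subspaces of $\ell^p$ such that any $k$ of them have nonzero intersection,
while any $k+1$ of them intersect in $\{0\}$.
\end{corollary}
\begin{proof}
Choose $m$ and $g$ with
\[
 \frac{km}{g-1}<1-\frac2p<\frac{(k+1)m}{g-1}.
\]
Let $W_1,W_2,\ldots$ be the preimages of disjoint $m$-point subsets of a
surface of genus $g$. By Lemma~\ref{lem:orbit}, a union $W$ of $k$ of these
sets has $d(W)<2/q$, and a union of $k+1$ of them has $d(W)>2/q$. Choose $H$
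for which Theorem~\ref{main:all} holds for all these countably many unions.
The subspaces $M_i=\{f\in\lp:f=0\text{ on }H(W_i)\}$ are closed and invariant
under multiplication by $z$, and they have the stated intersections.
\end{proof}

\end{document}
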